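\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Turaev genus, band moves, and two-strand torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dasbach--Lowrance bounds on the Turaev genus of a knot. One sequence of band moves, ending at two-strand torus knots, handles the signature, the Ozsv\'ath--Szab\'o $\tau$ invariant, and the Rasmussen $s$ invariant at once.
\end{abstract}

\maketitle

\section{Introduction}

On alternating knots, the Ozsv\'ath--Szab\'o $\tau$ invariant \cite{OS} and the Rasmussen $s$ invariant \cite{Ras} carry the same information as the signature $\sigma$. By a formula of Traczyk \cite{Tra}, all three can be read from a reduced alternating diagram $D$ of the knot $K$:
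\begin{equation}
\label{eq::alt}
2\tau(K)=s(K)=-\sigma(K)=1+n_+(D)-s_A(D)=s_B(D)-n_-(D)-1.
\end{equation}
Here $n_+(D)$ and $n_-(D)$ count the positive and negative crossings, and $s_A(D)$ and $s_B(D)$ count the circles in the all $A$ and all $B$ Kauffman states. Our convention is that positive torus knots have negative signature.

For an arbitrary diagram, the last two expressions in \eqref{eq::alt} differ by twice the genus of a surface $\Sigma_D$ introduced by Turaev \cite{Tur}. The least genus that occurs among the diagrams of $K$ is the Turaev genus $g_T(K)$. Dasbach and Lowrance proved that it controls how far apart the three invariants can be.

\begin{theorem}[Dasbach--Lowrance \cite{DL}]
\label{thm::main}
Every knot $K$ satisfies
\begin{align*}
\left|\tau(K)+\frac{\sigma(K)}{2}\right| &\leq g_T(K),\\
\frac{|s(K)+\sigma(K)|}{2} &\leq g_T(K),\quad\text{and}\\
\left|\tau(K)-\frac{s(K)}{2}\right| &\leq g_T(K).
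\end{align*}
\end{theorem}

Their proof treats the invariants separately. It uses the spanning tree complexes for knot Floer homology and Khovanov homology, the quasi-trees of a ribbon graph, and an induction on Goeritz matrices.

Jung, Kang, and Kim \cite{JKK} later gave a shorter argument that covers more invariants. They smooth positive crossings, keeping a spanning tree of them so that the diagram stays connected, and arrive at a non-split negative link. Each invariant must then be extended to links and estimated on all non-split negative links. That estimate is a hypothesis of their theorem, and they verify it by appealing to \cite{DL} and to work of Cavallo and Collari \cite{CC}.

Our aim is a proof that needs neither the extension nor the estimate. As in \cite{JKK}, we begin by smoothing positive crossings, but we smooth all of them. The new step is to continue past the negative diagram: band moves in the projection sphere cut its all $A$ circles into bigons, and what remains is a split union of closed $2$-braids. As a result, we need to know only that $2\tau$, $s$, and $-\sigma$ are concordance homomorphisms, that they bound the four-ball genus, and that they take the value $m-1$ on the torus knot $T(2,m)$. Equation \eqref{eq::alt} is not used, and it follows from the proof.

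The method of arguing from a few formal properties goes back to Livingston \cite{Liv}; see also Friedl, Livingston, and Zentner \cite{FLZ}. Feller, Lewark, and Lobb \cite{FLL} study invariants through cobordisms to positive and negative torus knots. The construction closest to ours is due to Tru\"ol \cite[Section 4.2]{Tru}, who joins positive $3$-braid knots by saddle moves to connected sums of two-strand torus knots. Surgeries that split state circles also appear in Kim's work on diagrams of low Turaev genus \cite{Kim}.

Section \ref{sec::concord} states the properties we quote and a standard consequence of them. Section \ref{sec::turaev} describes the Turaev surface and the all $A$ state. In Section \ref{sec::bands}, we construct the band moves and prove Theorem \ref{thm::main}. Section \ref{sec::3braid}, which is not needed for the proof, applies the argument to closed $3$-braids.

\section{Knot concordance invariants}
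\label{sec::concord}

All links are oriented and all surfaces are smooth. Write $g_4(K)$ for the four-ball genus of $K$ and $-K$ for the mirror image of $K$ with its orientation reversed. The closure of the $2$-braid $\sigma_1^m$ is denoted by $T(2,m)$.

Call a real-valued knot invariant $\nu$ \emph{admissible} if
\begin{enumerate}
\item $\nu$ is a homomorphism on the smooth concordance group,
\item $|\nu(K)|\leq 2g_4(K)$ for every knot $K$, and
\item $\nu(T(2,m))=m-1$ for every odd $m\geq 1$.
\end{enumerate}
By (1), we have $\nu(-K)=-\nu(K)$. In particular, $\nu(T(2,-m))=1-m$ for odd $m\geq 1$.

\begin{proposition}[Ozsv\'ath--Szab\'o \cite{OS}, Rasmussen \cite{Ras}, Murasugi \cite{Mur}]
\label{prop::admissible}
The invariants $2\tau$, $s$, and $-\sigma$ are admissible.
\end{proposition}

For $\tau$, see \cite[Theorem 1.2, Corollaries 1.3 and 1.7]{OS}, and for $s$, see \cite[Theorems 1, 2, and 4]{Ras}. For $\sigma$, properties (1) and (2) are in \cite{Mur}, and (3) holds because the usual symmetrized Seifert matrix of $T(2,m)$ is negative definite of rank $m-1$. We use nothing else about these invariants.

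A \emph{band move} is a surgery on a link along an embedded band that is compatible with the orientation. The reverse of a band move is a band move, and the oriented smoothing of a crossing can be achieved by one band move. The following lemma is standard.

\begin{lemma}
\label{lem::genus}
Let $\nu$ be admissible. If $k$ band moves take a knot $K$ to the split union of knots $J_1,\dots,J_r$, then
$$\nu(K)\leq \sum_{i=1}^r\nu(J_i)+k-r+1.$$
\end{lemma}

\begin{proof}
Tie a small copy of $-J_i$ into $J_i$ for each $i$. The result is a split union of slice knots, so it bounds $r$ disjoint disks in $B^4$. Now undo the $k$ band moves, sliding the small knots along the link to keep them away from each band. We arrive at the knot
$$K'=K\#(-J_1)\#\cdots\#(-J_r).$$
The disks and bands form an oriented surface in $B^4$ with boundary $K'$ and Euler characteristic $r-k$. This surface has no closed components, so it is connected. Hence $\nu(K)-\sum\nu(J_i)=\nu(K')\leq 2g_4(K')\leq k-r+1$.
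\end{proof}

\section{The Turaev surface and the all $A$ state}
\label{sec::turaev}

Diagrams lie in $S^2$. Every crossing has the two Kauffman smoothings $A$ and $B$. The oriented smoothing is the $A$-smoothing at a positive crossing and the $B$-smoothing at a negative crossing. Choosing the $A$-smoothing everywhere produces the $s_A(D)$ disjoint \emph{$A$-circles} of $D$, and the $s_B(D)$ \emph{$B$-circles} are defined in the same way.

Let $D$ be a knot diagram. Place the $A$-circles above $S^2$ and the $B$-circles below it, join them by a cobordism with one saddle at each crossing, and fill in every circle with a disk. This gives the closed, connected, orientable \emph{Turaev surface} $\Sigma_D$ \cite{Tur, DFKLS}. Counting disks and saddles, we find
\begin{equation}
\label{eq::genus}
2g(\Sigma_D)=2+n_+(D)+n_-(D)-s_A(D)-s_B(D).
\end{equation}
By definition, $g_T(K)$ is the minimum of $g(\Sigma_D)$ over the diagrams $D$ of $K$.

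Now let $D$ be any link diagram, connected or not. Record each crossing by a short \emph{chord} joining the two arcs of its $A$-smoothing. The chords are disjoint, and they meet the $A$-circles only in their endpoints, which we call \emph{feet}. The feet cut the $A$-circles into arcs. These arcs are the \emph{edges} of $D$, running from one crossing to the next, and we orient them as the link is oriented.

\begin{lemma}
\label{lem::side}
Suppose that every crossing of $D$ is negative, and let $C$ be an $A$-circle with at least one foot. Then the edges of $C$ alternate in direction around $C$, and there is an edge of $C$ such that the chords at its two ends lie on the same side of $C$.
\end{lemma}

\begin{proof}
The $A$-smoothing of a negative crossing joins the two incoming edges to each other and the two outgoing edges to each other. Thus at each foot either both edges arrive or both edges leave, which proves the first claim.

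If the second claim fails, then the sides of the chords also alternate around $C$. So we can name the two sides $X$ and $Y$ in such a way that every edge of $C$ runs from a chord in $X$ to a chord in $Y$. Every other edge of $D$ is disjoint from $C$, and therefore joins two chords on the same side. A component of the link that passes along an edge of $C$ can then never return to a crossing in $X$. This is impossible, since the component is a closed curve.
\end{proof}

\section{Band moves and two-strand torus knots}
\label{sec::bands}

\subsection{Construction of the band moves}

\begin{proposition}
\label{prop::bands}
Let $D$ be a diagram of a knot $K$. There are odd positive integers $m_1,\dots,m_r$ such that
$$n_+(D)-s_A(D)+\sum_{i=1}^r m_i$$
band moves take $K$ to the split union of $T(2,-m_1),\dots,T(2,-m_r)$.
\end{proposition}

\begin{proof}
We change the diagram by three kinds of band moves. Each move will lower $n_+-s_A$ by exactly one.

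\smallskip
\emph{Step 1.} Give each positive crossing its oriented smoothing. This is the $A$-smoothing, so each move lowers $n_+$ by one and leaves the $A$-circles unchanged. Afterwards all crossings are negative.

\smallskip
\emph{Step 2.} Suppose that some $A$-circle $C$ has more than two feet. By Lemma \ref{lem::side}, it has an edge $e$ whose two chords lie on the same side of $C$. Join the neighboring edges $e'$ and $e''$ by a flat band that runs alongside $e$ on the other side of $C$, as in Figure \ref{fig::pinch}. The band meets no chord and no other circle. Since $e'$ and $e''$ point the same way around $C$, surgery along the band is compatible with the orientation of the link. It preserves the crossings and their signs, and it splits $C$ into two $A$-circles, one of which carries just the two feet of $e$. Thus $s_A$ rises by one.

Repeat this move as long as possible. The process stops, because the number of feet is fixed while the number of circles with feet increases.

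\begin{figure}[ht]
\begin{tikzpicture}[>=stealth,scale=.95]
\draw[line width=6pt,gray!40] (1,0) to[out=-90,in=-90,looseness=.8] (4,0);
\draw[thick] (0,0)--(5,0);
\draw[thick,dashed] (1.7,0)--(1.7,.9);
\draw[thick,dashed] (3.3,0)--(3.3,.9);
\fill (1.7,0) circle (2pt);
\fill (3.3,0) circle (2pt);
\draw[thick,->] (.6,0)--(.3,0);
\draw[thick,->] (2.3,0)--(2.6,0);
\draw[thick,->] (4.8,0)--(4.5,0);
\node[above] at (.7,.05) {$e'$};
\node[above] at (2.5,.05) {$e$};
\node[above] at (4.3,.05) {$e''$};
\node at (6,0) {$\longrightarrow$};
\begin{scope}[xshift=7cm]
\draw[thick] (0,0)--(.8,0) to[out=-90,in=-90,looseness=.9] (4.2,0)--(5,0);
\draw[thick] (1.2,0)--(3.8,0) to[out=-90,in=-90,looseness=.7] (1.2,0);
\draw[thick,dashed] (1.7,0)--(1.7,.9);
\draw[thick,dashed] (3.3,0)--(3.3,.9);
\fill (1.7,0) circle (2pt);
\fill (3.3,0) circle (2pt);
\draw[thick,->] (.6,0)--(.3,0);
\draw[thick,->] (2.3,0)--(2.6,0);
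\draw[thick,->] (4.8,0)--(4.5,0);
\node[above] at (2.5,.05) {$e$};
\end{scope}
\end{tikzpicture}
\caption{The band move of Step 2 cuts a bigon off an $A$-circle. The dashed segments are chords.}
\label{fig::pinch}
\end{figure}

\smallskip
\emph{Step 3.} By Lemma \ref{lem::side}, every $A$-circle now has either no feet, or exactly two feet with their chords on the same side. In the second case the circle is a bigon formed by the two outgoing edges of one crossing, which are also the two incoming edges of the next (possibly the same) crossing. Consequently, each connected piece of the diagram that has crossings is a closed chain of $m\geq 1$ bigons joined by negative crossings. It is the standard diagram of $T(2,-m)$, and it has $m$ $A$-circles.

Whenever $m$ is even, insert one more negative crossing into the chain. This is a band move, and it raises $s_A$ by one. Regard a piece without crossings as the unknot $T(2,-1)$; it has one $A$-circle.

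\smallskip
The final diagram represents a split union of knots $T(2,-m_i)$ with each $m_i$ odd and positive, and it has $n_+-s_A=-\sum m_i$. The number of moves is therefore as stated.
\end{proof}

\subsection{The bounds on Turaev genus}

For $2\tau$, $s$, and $-\sigma$, the next inequalities are those of \cite{DL}.

\begin{theorem}
\label{thm::interval}
If $\nu$ is admissible and $D$ is a diagram of a knot $K$, then
$$s_B(D)-n_-(D)-1\leq \nu(K)\leq 1+n_+(D)-s_A(D).$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem::genus} to the band moves of Proposition \ref{prop::bands}. This gives
\begin{align*}
\nu(K)&\leq \sum_{i=1}^r(1-m_i)+\Big(n_+(D)-s_A(D)+\sum_{i=1}^r m_i\Big)-r+1\\
&=1+n_+(D)-s_A(D).
\end{align*}
Mirroring and reversing $D$ gives a diagram of $-K$ in which $n_+$ is exchanged with $n_-$ and $s_A$ with $s_B$. The upper bound for that diagram reads $-\nu(K)\leq 1+n_-(D)-s_B(D)$.
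\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::main}]
Choose a diagram $D$ of $K$ with $g(\Sigma_D)=g_T(K)$. By \eqref{eq::genus}, the interval in Theorem \ref{thm::interval} has length $2g_T(K)$. Hence any two admissible invariants $\nu$ and $\nu'$ satisfy
\begin{equation}
\label{eq::general}
|\nu(K)-\nu'(K)|\leq 2g_T(K).
\end{equation}
By Proposition \ref{prop::admissible}, we may take $(\nu,\nu')$ to be $(2\tau,-\sigma)$, $(s,-\sigma)$, or $(2\tau,s)$.
\end{proof}

An alternating diagram has $g(\Sigma_D)=0$, so in that case Theorem \ref{thm::interval} is exactly \eqref{eq::alt}. Lobb \cite{Lob} gave diagrammatic bounds on $s$ in terms of Seifert circles. His bounds do not hold for $-\sigma$, since they are exact on positive diagrams and $s$ and $-\sigma$ can differ on positive knots.

\section{Example: $3$-braid knots}
\label{sec::3braid}

The $\Upsilon$ invariant of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS} supplies more admissible invariants. For $0<t\leq 1$, they show that $\Upsilon_K(t)$ is a concordance homomorphism, that $|\Upsilon_K(t)|\leq t\,g_4(K)$, and that $\Upsilon_K(t)=t\sigma(K)/2$ when $K$ is alternating. Thus $-2\Upsilon_K(t)/t$ is admissible.

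\subsection{Positive $3$-braids}
Let $D$ be the closure of $\sigma_1^{a_1}\sigma_2^{b_1}\cdots\sigma_1^{a_k}\sigma_2^{b_k}$ with $k\geq 1$ and all $a_i,b_i>0$. Suppose that $D$ has $c$ crossings and represents a knot $K$. Then $s_A(D)=3$ and $s_B(D)=c-2k+1$, so every admissible invariant satisfies
$$c-2k\leq\nu(K)\leq c-2.$$
For $\nu(K)=-2\Upsilon_K(t)/t$, the lower bound is the estimate that Tru\"ol obtains from her cobordisms in \cite[Section 4.2]{Tru}.

\subsection{Torus knots}
Let $K=T(3,3n+l)$ with $n\geq 0$ and $l\in\{1,2\}$. Then $\tau(K)=3n+l-1$ by \cite{OS}, and $\Upsilon_K(1)=-2n-l+1$ by \cite[Proposition 28]{Fel}. Inequality \eqref{eq::general} gives
$$g_T(K)\geq|\tau(K)+\Upsilon_K(1)|=n.$$
This is the known value of $g_T(K)$ \cite{AK, Low}, whereas Theorem \ref{thm::main} gives only $2\lfloor n/2\rfloor$ \cite[Section 6]{DL}. Feller, Pohlmann, and Zentner \cite{FPZ} used the same two invariants to compute the alternation numbers of these knots.

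\begin{thebibliography}{DFKLS08}

\bibitem[AK10]{AK}
T.~Abe and K.~Kishimoto, \emph{The dealternating number and the alternation number of a closed 3-braid}, J. Knot Theory Ramifications \textbf{19} (2010), 1157--1181.

\bibitem[CC20]{CC}
A.~Cavallo and C.~Collari, \emph{Slice-torus concordance invariants and Whitehead doubles of links}, Canad. J. Math. \textbf{72} (2020), 1423--1462.

\bibitem[DFKLS08]{DFKLS}
O.~T. Dasbach, D.~Futer, E.~Kalfagianni, X.-S. Lin, and N.~W. Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B \textbf{98} (2008), 384--399.

\bibitem[DL11]{DL}
O.~T. Dasbach and A.~M. Lowrance, \emph{Turaev genus, knot signature, and the knot homology concordance invariants}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2631--2645.

\bibitem[Fel16]{Fel}
P.~Feller, \emph{Optimal cobordisms between torus knots}, Comm. Anal. Geom. \textbf{24} (2016), 993--1025.

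\bibitem[FLL22]{FLL}
P.~Feller, L.~Lewark, and A.~Lobb, \emph{Squeezed knots}, arXiv:2202.12289.

\bibitem[FPZ15]{FPZ}
P.~Feller, S.~Pohlmann, and R.~Zentner, \emph{Alternating numbers of torus knots with small braid index}, arXiv:1508.05825.

\bibitem[FLZ17]{FLZ}
S.~Friedl, C.~Livingston, and R.~Zentner, \emph{Knot concordances and alternating knots}, Michigan Math. J. \textbf{66} (2017), 421--432.

\bibitem[JKK20]{JKK}
H.~Jung, S.~Kang, and S.~Kim, \emph{Concordance invariants and the Turaev genus}, arXiv:2010.00031.

\bibitem[Kim15]{Kim}
S.~Kim, \emph{Link diagrams with low Turaev genus}, arXiv:1507.02918.

\bibitem[Liv04]{Liv}
C.~Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004), 735--742.

\bibitem[Lob11]{Lob}
A.~Lobb, \emph{Computable bounds for Rasmussen's concordance invariant}, Compos. Math. \textbf{147} (2011), 661--668.

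\bibitem[Low11]{Low}
A.~M. Lowrance, \emph{The Khovanov width of twisted links and closed 3-braids}, Comment. Math. Helv. \textbf{86} (2011), 675--706.

\bibitem[Mur65]{Mur}
K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem[OSS17]{OSS}
P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017), 366--426.

\bibitem[OS03]{OS}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Ras10]{Ras}
J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[Tra04]{Tra}
P.~Traczyk, \emph{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. \textbf{184} (2004), 311--316.

\bibitem[Tru21]{Tru}
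P.~Tru\"ol, \emph{The upsilon invariant at $1$ of $3$-braid knots}, arXiv:2108.03674.

\bibitem[Tur87]{Tur}
V.~G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\end{thebibliography}

\end{document}
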